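\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\CW}{\mathcal W}
\newcommand{\CU}{\mathcal U}
\newcommand{\Ao}{\mathring A}
\newcommand{\dmu}{\,\mathrm d\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\title{The energy threshold for small surfaces of Willmore type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that immersed spheres of Willmore type in a Riemannian three-manifold
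can shrink only to critical points of the scalar curvature, provided that their
energy stays below four times that of the round sphere. This threshold is
optimal: we construct Willmore spheres whose energy tends to it, and which
shrink to a point where neither the scalar curvature nor its gradient vanishes.
For surfaces of non-negative mean curvature we obtain the same necessary
condition without any assumption on the energy, the genus or the Lagrange
parameter.
\end{abstract}

\section{Introduction}
In \cite{LM1} Lamm and Metzger found that small surfaces of Willmore type
concentrate at critical points of the scalar curvature. They assumed that the
surfaces are spheres, that the mean curvature is positive, and that the Lagrange
parameter obeys a lower bound. In this paper we determine how much energy an
immersed sphere needs in order to violate their conclusion. We also show that
the second of their three assumptions is sufficient by itself.

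We normalize the Willmore functional by
\[
  \CW(\Sigma)=\frac12\int_\Sigma H^2\dmu ,
\]
where $H$ is the sum of the principal curvatures. A round sphere thus has energy
$8\pi$, and all energies below are twice those in the other common
normalization. A surface is of \emph{Willmore type with multiplier $\lambda$} if
it is stationary for $\CW(\Sigma)-\lambda|\Sigma|$, that is if
\begin{equation}\label{eq:EL}
  \Delta H+H|\Ao|^2+H\Ric(\nu,\nu)+\lambda H=0 .
\end{equation}
For $\lambda=0$ it is a Willmore surface. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a smooth Riemannian three-manifold and $p\in M$. Let
$\Sigma_k\subset B_{r_k}(p)$, $r_k\to0$, be closed immersed surfaces of Willmore
type with multipliers $\lambda_k$. Assume one of the following:
\begin{enumerate}
\item the $\Sigma_k$ are spheres and $\limsup_k\CW(\Sigma_k)<32\pi$;
\item $H\ge0$ on each $\Sigma_k$;
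\item the $\Sigma_k$ are embedded spheres and $\sup_k\CW(\Sigma_k)<\infty$.
\end{enumerate}
Then
\[
  \lim_{k\to\infty}\lambda_k=-\tfrac13\Sc(p)
  \qquad\text{and}\qquad \nabla\Sc(p)=0 .
\]
\end{theorem}

The constant $32\pi$ cannot be improved, even for unconstrained Willmore
surfaces.

\begin{theorem}\label{thm:sharp}
There is a smooth metric near $0\in\R^3$ with $\Sc(0)\ne0$ and
$\nabla\Sc(0)\neq0$ which admits immersed Willmore spheres
$\Sigma_k\subset B_{r_k}(0)$ with $r_k\to0$ and $\CW(\Sigma_k)\to32\pi$. There is
another such metric which admits embedded Willmore tori
$\Sigma_k\subset B_{r_k}(0)$ with $r_k\to0$ and $\CW(\Sigma_k)\to4\pi^2$.
\end{theorem}

Both conclusions of theorem~\ref{thm:main} fail in these examples. In particular
the surfaces have to be spheres in cases 1 and 3, and they have to be embedded
in case 3.

The model for results of this kind is Ye's theorem on foliations by surfaces of
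constant mean curvature \cite{Ye}. For surfaces of Willmore type, the
assumptions of \cite{LM1} were replaced by $\CW\le8\pi+\eps$ in \cite{LM2}, and
by $\limsup\CW<16\pi$ in the work of Laurain and Mondino \cite{LaMo}. Huang
\cite{Hu} then proved $\nabla\Sc(p)=0$ for embedded spheres of bounded energy.
So case 3 is essentially his theorem, and we include it because it follows
quickly from our method. All these results concern embedded surfaces, since
small surfaces with energy bounded away from $16\pi$ from below are embedded
\cite{LY}. The new statements are cases 1 and 2 and theorem~\ref{thm:sharp}.
Small tori of Willmore type were constructed by Ikoma, Malchiodi and Mondino
\cite{IMM}. Their energy expansion already shows that tori are influenced by the
Ricci tensor and not only by its trace.

For $\lambda=0$ we obtain a non-existence result, which is sharp by
theorem~\ref{thm:sharp}.

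\begin{corollary}
Assume that $\Sc(p)\ne0$ or $\nabla\Sc(p)\ne0$, and let $\delta>0$. Then a small
enough ball around $p$ contains no immersed Willmore sphere with
$\CW\le32\pi-\delta$, and no closed Willmore surface with $H\ge0$.
\end{corollary}

One natural question is not settled here. We do not know whether the energy
bound can be removed in case 3.

In section~\ref{sec:apriori} we derive a necessary condition which holds for all
small surfaces of Willmore type and yields case 2. Cases 1 and 3 are proved by a
blow-up analysis in section~\ref{sec:proof}. The main difficulty in case 1 is to
exclude an inverted Enneper surface, which has energy $24\pi$, as a limit. The
examples are constructed in section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Surfaces are closed, connected, oriented and immersed. We write $\gamma$, $\nu$,
$A$ and $\Ao$ for the induced metric, the normal, the second fundamental form
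and its traceless part. Signs are such that
$\int\Div_\Sigma Z\dmu=\int Hg(Z,\nu)\dmu$. A superscript $E$ refers to the
Euclidean metric $g^E$ of a chart. The Schouten and Einstein tensors of $M$ are
\[
  P=\Ric-\tfrac14\Sc g,\qquad G=\Ric-\tfrac12\Sc g=P-(\tr P)g .
\]
In sections \ref{sec:prelim} and \ref{sec:apriori} the constants $C$ and $r_0$
depend only on $g$ near $p$.

\subsection{The Willmore functional}
Let $\CU(\Sigma)=\int|\Ao|^2\dmu$, which is conformally invariant, and
$\Lambda=\int|A|^2\dmu=\CU+\CW$. By the Gauss equation
\begin{equation}\label{eq:gauss}
  \CW(\Sigma)=4\pi\chi(\Sigma)+\CU(\Sigma)+2\int_\Sigma G(\nu,\nu)\dmu .
\end{equation}
We use the following facts about surfaces in Euclidean space.
\begin{itemize}
\item[(B1)] A Willmore immersion carries a holomorphic quartic form $Q$. It is
built from $A,\nabla A,\nabla^2A$, is M\"obius invariant, and vanishes on
planes. If $Q\equiv0$ on a connected surface which is not totally umbilic, then
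a M\"obius transformation maps it to a minimal surface, away from the preimages
of the point sent to infinity. These statements are local \cite{Br1,Ma2}.
\item[(B2)] A Willmore sphere which is not round is the inversion of a complete
minimal surface with embedded planar ends, and has $\CW\ge32\pi$. Inverting such
a minimal surface about a point not on it gives a smooth closed immersion
\cite{Br1,Br2}.
\item[(LY)] If a point has $n$ preimages on a closed surface, then inversion
about this point lowers $\CW$ by exactly $8\pi n$ \cite{LY,Ku2}.
\end{itemize}

\subsection{Small surfaces}
\begin{lemma}\label{lem:chart}
Around each point $o$ near $p$ there is a chart $\Psi_o$, depending smoothly on
$o$ and on an orthonormal frame at $o$, such that
\[
  \Psi_o^*g=\big(1-P_o(x,x)\big)g^E+O(|x|^3).
\]
\end{lemma}
\begin{proof}
Since $M$ has dimension three, in normal coordinates $y$ we have
\[
 g_{ij}=\delta_{ij}-\tfrac13\big(|y|^2P_{ij}+P(y,y)\delta_{ij}
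   -y_i(Py)_j-y_j(Py)_i\big)+O(|y|^3),
\]
with $P=P_o$. Substitute $y=x+\frac16|x|^2Px-\frac13P(x,x)x$.
\end{proof}

Let $\Sigma\subset B_r(p)$, $r<r_0$, have diameter $d$ in $M$. We always view
$\Sigma$ in the chart $\Psi_o$ for some $o\in\Sigma$. Then
\begin{gather}
  |\gamma-\gamma^E|+|\nu-\nu^E|\le Cd^2,\qquad |A-A^E|\le C(d+d^2|A|),
  \label{eq:compare}\\
  |\Sigma|\le Cd^2\,\CW(\Sigma),\qquad d^2\le C|\Sigma|\Lambda .
  \label{eq:area}
\end{gather}
For \eqref{eq:compare} and the first part of \eqref{eq:area} see
\cite[Section 2.3]{LM1}. Together they give $\CW^E\le C\Lambda$, so the second
part follows from the diameter bound in \cite[Lemma 1.1]{Si}.

\subsection{Almost umbilical surfaces}
The shape of $\Sigma$ will enter only through the tensor
\[
  T(\Sigma)=\frac1{|\Sigma|^E}\int_\Sigma\nu^E\otimes\nu^E\dmu^E .
\]
\begin{lemma}\label{lem:T}
Every closed surface in Euclidean $\R^3$ satisfies
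\[
  \big|T(\Sigma)-\tfrac13 I\big|\le \frac{C}{|\Sigma|}\int_\Sigma|x||\Ao|\dmu .
\]
\end{lemma}
\begin{proof}
Fix a unit vector $e$ and put $n=\la\nu,e\ra$, $h=\la x,e\ra$, $w=\la x,\nu\ra$.
The field $Z=n^2x-nwe$ is tangential, and
\begin{align*}
  \Div_\Sigma Z&=2n^2+nA(e^\top,x^\top)-wA(e^\top,e^\top)\\
  &=2n^2+\tfrac12H(nh-w)+O(|x||\Ao|).
\end{align*}
The divergence formula for $he$ and for $x$ gives $\int Hnh=\int(1-n^2)$ and
$\int Hw=2|\Sigma|$. Hence integration yields
$\frac12\int(3n^2-1)\dmu=O(\int|x||\Ao|\dmu)$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
\subsection{Moving the chart}
The multiplier was estimated by a scaling argument in \cite{LM2,LaMo}. In the
charts of lemma~\ref{lem:chart} scalings and translations both change the metric
conformally to leading order. This identifies the main terms without any
information on the shape of $\Sigma$.

\begin{theorem}\label{thm:balance}
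Let $\Sigma\subset B_r(p)$, $r<r_0$, be of Willmore type with multiplier
$\lambda$. Then $|\lambda||\Sigma|\le Cd^2\Lambda$, and for every unit vector
$b\in T_oM$
\[
  \big|\lambda-2\la G_o,T(\Sigma)\ra\big|+
  \big|\la(\nabla_bG)_o,T(\Sigma)\ra\big|\le Cd\Lambda^2 .
\]
\end{theorem}
\begin{proof}
Let $\Psi^s$ be a family of charts with $\Psi^0=\Psi_o$. Moving the surface by
$\Psi^s$ is the same as keeping it fixed and varying the metric with velocity
$\kappa=\partial_s|_{0}(\Psi^s)^*g$. Therefore
\begin{equation}\label{eq:stat}
  \delta_\kappa\CW=\lambda\,\delta_\kappa|\Sigma| .
\end{equation}
For any variation of the metric we have
\begin{equation}\label{eq:varH}
  \delta_\kappa\mathrm d\mu=\tfrac12\tr_\Sigma\kappa\dmu,\qquad
  |\delta_\kappa H|\le C(|\kappa||A|+|\nabla\kappa|).
\end{equation}
By \eqref{eq:area}, a smooth $\kappa$ of order $O(|x|^3)$ thus changes $\CW$ at
a rate $O(d^3\Lambda)$. If $\kappa=2\phi g$, then
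$\delta_\kappa H=-\phi H+2\partial_\nu\phi$, and so
\[
  \delta_\kappa\CW=2\int_\Sigma H\partial_\nu\phi\dmu
  =2\int_\Sigma\Div_\Sigma\nabla\phi\dmu .
\]
First take $\Psi^s(x)=\Psi_o(e^sx)$. Then $\kappa=2\phi g+O(|x|^3)$ with
$\phi=1-P_o(x,x)$, and $\Div_\Sigma\nabla\phi=2G_o(\nu,\nu)+O(d^2)$. Equation
\eqref{eq:stat} becomes
\[
  2\lambda|\Sigma|\big(1+O(d^2)\big)=4\int_\Sigma G_o(\nu,\nu)\dmu+O(d^3\Lambda).
\]
This proves $|\lambda||\Sigma|\le Cd^2\Lambda$.

Next take $\Psi^s=\Psi_{\exp_o(sb)}$ with a parallel frame. Now
$\kappa=2\phi g+O(|x|^3)$ with $\phi=-\frac12(\nabla_bP)_o(x,x)$. The right hand
side of \eqref{eq:stat} is $O(d^2|\lambda||\Sigma|)=O(d^4\Lambda)$, and we find
\[
  2\int_\Sigma(\nabla_bG)_o(\nu,\nu)\dmu=O(d^3\Lambda).
\]
Divide both identities by $|\Sigma|$, and use \eqref{eq:compare} and
\eqref{eq:area}.
\end{proof}

Since $\tr G=-\frac12\Sc$, lemma~\ref{lem:T} turns this into
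\begin{equation}\label{eq:key}
  \big|\lambda+\tfrac13\Sc(p)\big|+|\nabla\Sc(p)|
  \le C\Big(r+d\Lambda^2+\frac d{|\Sigma|}\int_\Sigma|\Ao^E|\dmu^E\Big).
\end{equation}

\subsection{Non-negative mean curvature}
The next proposition contains case 2 of theorem~\ref{thm:main}.

\begin{proposition}
If $\Sigma\subset B_r(p)$, $r<r_0$, is of Willmore type and $H\ge0$, then
$|\lambda+\frac13\Sc(p)|+|\nabla\Sc(p)|\le Cr$.
\end{proposition}
\begin{proof}
By \eqref{eq:area} $H$ does not vanish identically, so $H>0$ by the strong
maximum principle. As in \cite{LM1} we divide \eqref{eq:EL} by $H$ and
integrate. In view of theorem~\ref{thm:balance} this gives
\[
  \int_\Sigma|\nabla\log H|^2+|\Ao|^2\dmu\le C|\Sigma|+|\lambda||\Sigma|
  \le Cd^2\Lambda .
\]
Now \eqref{eq:gauss} implies
$\Lambda\le8\pi+2\CU+C|\Sigma|\le8\pi+Cd^2\Lambda$. Hence $\Lambda\le C$ for small
$r_0$, and $\int|\Ao^E|^2\dmu^E\le Cd^2$ by \eqref{eq:compare}. The last term in
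\eqref{eq:key} is therefore at most $Cd^2|\Sigma|^{-1/2}\le Cd$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to treat cases 1 and 3. In both, $\Lambda(\Sigma_k)$ is bounded by
\eqref{eq:gauss} and \eqref{eq:area}, and $\lambda_k$ is bounded by
theorem~\ref{thm:balance}. We dilate the chart by the inverse diameter of
$\Sigma_k$. This gives spheres in a fixed ball of $\R^3$, again called
$\Sigma_k$, with area between $C^{-1}$ and $C$. They are of Willmore type for
metrics $g_k$ which converge smoothly to $g^E$, with multipliers tending to
zero.

In this section undecorated quantities are Euclidean, and a bar refers to $g_k$.
By \eqref{eq:compare} the energies in the two metrics differ by $o(1)$.
Constants may depend on the energy bound, and we pass to subsequences without
comment. By \eqref{eq:key} it suffices to show that
$\int_{\Sigma_k}|\Ao|\dmu\to0$. We assume to the contrary that
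\begin{equation}\label{eq:contra}
  \int_{\Sigma_k}|\Ao|\dmu\ge c_0>0\qquad\text{for all }k .
\end{equation}

\subsection{Bubbles}
We extract bubbles in the usual way, compare \cite{BR2,Hu,MM}. We do not need an
energy identity. Write $\hat\C=\C\cup\{\infty\}$ and $D_s=\{|z|<s\}$.

\begin{lemma}\label{lem:reg}
There are $\eps_0>0$ and constants $C_l$ such that for large $k$ the following
holds.
\begin{enumerate}
\item If the intrinsic ball of radius $s\le1$ around $x\in\Sigma_k$ has
$\int|A|^2\le\eps_0$, then $s^{l+1}|\nabla^lA|(x)\le C_l$ for all $l\geq 0$.
\item Let $\varphi:\hat\C\to\R^3$ be a conformal parametrization of $\Sigma_k$
with metric $e^{2u}|\mathrm dz|^2$ and $\int_{D_2}|A|^2\dmu\le\eps_0$. Then
$e^{u(0)}\le C$ and $|u-u(0)|\le C$ on $D_1$, and
$e^{-u(0)}(\varphi-\varphi(0))$ is bounded by $C_l$ in $C^l(D_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $|A|\le2$ on an intrinsic unit ball of a magnified copy of
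$\Sigma_k$. Near the center the surface is a graph with a $C^{1,1}$ bound. Then
\eqref{eq:EL} is a linear equation for the bounded function $\bar H$, with
Lipschitz principal part and bounded potential. So $\bar H$ is bounded in
$C^{1,\alpha}$. Applying Schauder estimates in turn to the mean curvature
equation and to \eqref{eq:EL}, we bound all derivatives of $A$ near the center.
If $|A|=1$ at the center, it follows that the ball has $\int|A|^2\ge\eps_1$ for a
fixed $\eps_1>0$.

Take $\eps_0<\eps_1$ and maximize $(s-\operatorname{dist}(x,\cdot))|A|$. If the
maximum were at least $2$, rescaling at the maximum point would produce the
situation just described. Hence $|A|\le4/s$ on the ball of radius $s/2$, and the
first claim follows.

For the second claim, $-\Delta u=Ke^{2u}$ on $\C$ and $\nabla u\to0$ at infinity.
The Green representation gives $\|\nabla u\|_{L^1(D_2)}\le C\int|K|\dmu\le C$. If
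$\eps_0$ is small, the same equation has a solution $v$ on $D_2$ with
$\|v\|_{L^\infty}+\|\nabla v\|_{L^2}\le C$, see \cite{MS,KL}. As $u-v$ is
harmonic, $u$ has bounded oscillation on $D_{3/2}$. The area bound gives
$e^{u(0)}\le C$. The first claim and elliptic estimates for $u$ and $\varphi$
give the rest.
\end{proof}

Let $\varphi_k$ be any conformal parametrizations of $\Sigma_k$. The measures
$|A|^2\mathrm d\mu$ on $\hat\C$ converge weakly. Let $S$ be the finite set of
atoms of the limit with mass at least $\eps_0$, and fix $z_*\in\C\setminus S$. By
lemma~\ref{lem:reg} the maps $e^{-u_k(z_*)}(\varphi_k-\varphi_k(z_*))$ converge
smoothly on $\hat\C\setminus S$. The limit is a conformal Willmore immersion
$\psi$ with $\int|A|^2\dmu<\infty$. We call it a \emph{bubble} with singular set
$S$. The next lemma is a simple case of the pole count in \cite{LN}.

\begin{lemma}\label{lem:class}
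Let $\psi$ be a bubble with $\#S\le2$ which is not totally umbilic. Then $\psi$
is a M\"obius image of a minimal surface, whose Gauss map extends to a branched
conformal covering $N:\hat\C\to S^2$ of degree $m\ge1$. Moreover
\[
  |\Ao|^2\gamma=2N^*\gamma_{S^2},\qquad \CU(\psi)=8\pi m .
\]
\end{lemma}
\begin{proof}
We may assume $S\subset\{0,\infty\}$. Write $Q=q(z)\,\mathrm dz^4$ and let
$z_j\to0$ or $z_j\to\infty$. The energy of $\psi$ on the discs
$|z-z_j|<|z_j|/2$ tends to zero. The estimates of lemma~\ref{lem:reg} pass to
$\psi$, so the normalized maps $\zeta\mapsto\psi(z_j(1+\zeta/4))$ converge
smoothly on $D_1$ to a piece of a plane. Thus $z^4q(z)\to0$ at $0$ and at
$\infty$, and $Q\equiv0$. By (B1) we obtain the minimal surface. The identity for
$|\Ao|^2\gamma$ holds on minimal surfaces and is M\"obius invariant. It shows
that the Gauss map has finite area, so its isolated singularities are removable.
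\end{proof}

\begin{lemma}\label{lem:leaf}
If $z_0\in S\cap\C$, there are $z_k\to z_0$ and $s_k\to0$ such that
$\varphi_k(z_k+s_kw)$ produces a bubble $\psi'$ with singular set contained in
$\{\infty\}$, and with $\CU(\psi')\ge8\pi$ or $\CW(\psi')\ge8\pi$.
\end{lemma}
\begin{proof}
Let $1/s_k$ be the maximum of $e^{u_k}|A|$ on a small closed disc around $z_0$,
attained at $z_k$. Then $s_k\to0$ and $z_k\to z_0$. The resulting bubble is
defined on all of $\C$ and is not flat. If it is not totally umbilic, apply
lemma~\ref{lem:class}. Otherwise it is a non-constant conformal map into a round
sphere with finite energy, and so it covers that sphere.
\end{proof}

\subsection{The bubble at unit scale}
\begin{lemma}\label{lem:macro}
For suitable conformal parametrizations, the maps $\varphi_k$ converge without
rescaling to a bounded bubble $\psi$ of finite area which is not totally
umbilic.
\end{lemma}
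\begin{proof}
Regard $|A|^2\mathrm d\mu$ as measures on $\R^3$, and let $F$ be the set of atoms
of their limit with mass at least $\eps_0/2$. Balls of radius $s$ contain area at
most $Cs^2$ by the monotonicity formula \cite{Si}. So the $s$-neighborhood of $F$
contributes at most $Cs$ to \eqref{eq:contra}. Hence there are points
$x_k\in\Sigma_k$, at a fixed distance from $F$, with $|\Ao|(x_k)\ge c>0$.

A ball of fixed radius around $x_k$ has $\int|A|^2\le\eps_0/2$. By
lemma~\ref{lem:reg} it contains the image of a conformal chart
$\xi_k:D_1\to\Sigma_k$ with $\xi_k(0)=x_k$ and $|\mathrm d\xi_k(0)|\ge c$. Choose
$\varphi_k$ with $\varphi_k(0)=x_k$, $u_k(0)=0$ and
$\varphi_k(\infty)\notin\xi_k(D_1)$. By Koebe's one-quarter theorem
$\varphi_k^{-1}\circ\xi_k(D_1)$ contains a fixed disc around $0$. Therefore
$0\notin S$, and the limit satisfies $|\Ao|(0)\ge c$.
\end{proof}

From now on $\varphi_k$, $\psi$ and $S$ are as in this lemma. After a fixed
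change of coordinates we have $S\subset\C$. We apply \cite[Theorem 3.1]{KL},
which holds for conformal immersions of a punctured disc with finite area and
finite $\int|A|^2$. It states that near $z_0\in S$
\begin{equation}\label{eq:branch}
  u=(\theta-1)\log|z-z_0|+\text{continuous},\qquad
  -\Delta u=Ke^{2u}-2\pi(\theta-1)\delta_{z_0},
\end{equation}
with an integer $\theta=\theta(z_0)\ge1$.

Let $\mathfrak u(z_0)$ and $\mathfrak w(z_0)$ be the masses at $z_0$ of the weak
limits of $|\Ao|^2\mathrm d\mu$ and $\frac12H^2\mathrm d\mu$. We integrate
$|\Ao|^2-\frac12H^2=-2K$ on $\varphi_k$ over small discs around $z_0$. The result
depends only on the boundary values of $\nabla u_k$, and \eqref{eq:branch} gives
$\mathfrak u(z_0)=\mathfrak w(z_0)+4\pi(\theta-1)$. With lemma~\ref{lem:leaf} and
\eqref{eq:gauss} we conclude that
\begin{equation}\label{eq:count}
  \mathfrak u(z_0)\ge8\pi\quad\text{for } z_0\in S,\qquad
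  \CW(\psi)=\CU(\psi)+8\pi+4\pi\sum_{S}(\theta-1).
\end{equation}

\subsection{Two linear lemmas}
Given $L>0$ and a function $h$ of $z$, we write
\[
  n_j(h,\zeta)=\int_{e^{-(j+1)L}\le|z-\zeta|\le e^{-jL}}
  \frac{h^2}{|z-\zeta|^2}\,|\mathrm dz|^2 .
\]
\begin{lemma}\label{lem:three}
There are $L,\eta>0$ with the following property. Suppose that
$\partial_i(a^{il}\partial_lh)+Vh=0$ on the annuli around $\zeta$ with indices
$j-1,j,j+1$, where $|a^{il}-\delta^{il}|\le\eta$ and $|z-\zeta|^2|V|\le\eta$. Then
$\tilde n_j=e^{-3jL}n_j(h,\zeta)$ satisfies
$2\tilde n_j\le\tilde n_{j-1}+\tilde n_{j+1}$.
\end{lemma}
\begin{proof}
In the coordinates $z-\zeta=e^{-t+i\vartheta}$ the annuli are cylinders of length
$L$. We claim that, for $L$ large, every harmonic $h\neq0$ satisfies
\begin{equation}\label{eq:strict}
  e^{3L}n_{j-1}+e^{-3L}n_{j+1}>2n_j .
\end{equation}
It is enough to consider one Fourier mode. For the mode $\alpha+\beta t$ we have
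$n_j\le Cn_{j-1}$ with $C$ independent of $L$. For a pure exponential
$e^{\pm lt}$, $l\ge1$, the left hand side is at least $e^Ln_j$, because
$|3\mp2l|\ge1$. On an interval of length $L$ the normalized $L^2$-product of
$e^{lt}$ and $e^{-lt}$ equals $lL/\sinh(lL)\le\frac12$. So for any combination of
the two, the left hand side is at least $\frac13e^Ln_j$. This proves
\eqref{eq:strict}.

If no $\eta$ worked, we could normalize counterexamples by $n_j=1$. They would be
bounded in $L^2$, and by Caccioppoli's inequality they would converge in
$L^2_{\rm loc}$ to a harmonic function violating \eqref{eq:strict}.
\end{proof}

We fix these values of $L$ and $\eta$.

\begin{lemma}\label{lem:jacobi}
Let $h\ne0$ solve $\Delta h+2h=0$ on $S^2$ minus one point, and let $z$ be a
conformal coordinate centered at that point. Then $n_j(h,0)\ge ce^{-2jL}$ for
large $j$ and some $c>0$. If $h$ is not the restriction of a linear function,
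then even $n_j(h,0)\ge ce^{4jL}$.
\end{lemma}
\begin{proof}
In Mercator coordinates, with the puncture at $t=+\infty$, the equation is
$h_{tt}+h_{\vartheta\vartheta}+2h/\cosh^2t=0$. Since $h$ is smooth at
$t=-\infty$, its Fourier coefficient of frequency $l\geq0$ is a multiple of
$e^{lt}(l-\tanh t)$. For $l=0,1$ these are $-\tanh t$ and $1/\cosh t$, which give
the linear functions. For $l\ge2$ they grow at least like $e^{2t}$. Finally, for
large $j$ the $j$-th annulus contains a cylinder of length $L/2$ on which
$t=jL+O(1)$.
\end{proof}

\subsection{Spheres with energy below $32\pi$}
In case 1 we have $\lim\CU(\Sigma_k)<24\pi$. By \eqref{eq:count} it follows that
$\#S\le2$. So lemma~\ref{lem:class} applies to $\psi$, and $m+\#S\le2$. The set
$S$ is not empty by (B2). Hence $m=1$, and we may assume $S=\{0\}$.

We shall see that the mean curvature of $\psi$ grows too fast at $0$ to be
matched with the bubble forming there. For Euclidean Willmore surfaces this
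obstruction was discovered by Marque \cite{Ma1}, and three-circle theorems are
used on Willmore necks in \cite{LYZ}. What makes the argument work in a curved
background is that \eqref{eq:EL} is linear and homogeneous in $H$.

\medskip\noindent\emph{Step 1: growth of $H$.}
The map $N$ identifies $\hat\C$ with $S^2$. By lemma~\ref{lem:class} the mean
curvature $H$ of $\psi$ solves $\Delta_{S^2}H+2H=0$ away from $0$. The bubble
$\psi$ is not itself minimal, since its coordinates would be bounded harmonic
functions. So $\psi=y_0+X/|X|^2$ with $X$ minimal, and $H=\pm4\la X,N\ra$.

If $H$ were linear in $N$, then $\la X-a,N\ra\equiv0$ for some $a\in\R^3$. As
$\mathrm dN$ is invertible, differentiation would give $X\equiv a$, which is
absurd. Lemma~\ref{lem:jacobi} thus yields
\begin{equation}\label{eq:growth}
  n_j(H,0)\ge ce^{4jL}\qquad\text{for large }j .
\end{equation}
Since $\int H^2\dmu<\infty$, \eqref{eq:branch} forces $\theta(0)\ge3$. Then
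$\CW(\psi)\ge24\pi$ by \eqref{eq:count}, and therefore
\begin{equation}\label{eq:budget}
  \mathfrak w(0)<8\pi,\qquad\mathfrak u(0)<16\pi .
\end{equation}
Let $z_k$, $s_k$ and $\psi'$ be given by lemma~\ref{lem:leaf} at $0$. By
\eqref{eq:budget} and lemma~\ref{lem:class} we have $\CU(\psi')=8\pi$, and the
Gauss map $N'$ associated with $\psi'$ has degree one.

\medskip\noindent\emph{Step 2: the neck.}
In the coordinate $z$, equation \eqref{eq:EL} reads
\[
  \partial_i(a_k^{il}\partial_l\bar H_k)+V_k\bar H_k=0 .
\]
Here $a_k^{il}\to\delta^{il}$ uniformly, and $V_k$ is the product of the area
density of $\bar\gamma_k$ with the potential in \eqref{eq:EL}. We claim that for
some $R\ge1$ and all large $k$
\begin{equation}\label{eq:neck}
  |z-z_k|^2|V_k(z)|\le\eta\qquad\text{if } Rs_k\le|z-z_k|\le1/R .
\end{equation}
Otherwise the inequality fails at points with $|z-z_k|=t_k$, where $t_k\to0$ and
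$t_k/s_k\to\infty$. Consider the bubble $\psi''$ produced by
$\varphi_k(z_k+t_kw)$. If it had a singular point other than $0$ and $\infty$,
lemma~\ref{lem:leaf} would give a further bubble with $\CU\ge8\pi$ or
$\CW\ge8\pi$. That bubble would come from discs which shrink to $0$ and are
disjoint from those defining $\psi'$, contrary to \eqref{eq:budget}.

So lemma~\ref{lem:class} applies to $\psi''$. Again by \eqref{eq:budget} we have
$\CU(\psi'')<8\pi$, and thus $\psi''$ is totally umbilic. The convergence is
smooth near $|w|=1$, and the scale factors are bounded by lemma~\ref{lem:reg}.
Hence $t_k^2V_k\to0$ on the circles $|z-z_k|=t_k$. This contradiction proves
\eqref{eq:neck}.

\medskip\noindent\emph{Step 3: the conclusion.}
By \eqref{eq:growth} there is $j_0$ with $e^{-j_0L}\le1/R$ and
$n_{j_0+1}(H,0)>e^{3L}n_{j_0}(H,0)$. The same inequality holds for
$n_j(\bar H_k,z_k)$ if $k$ is large. Let $j_k$ be the largest index with
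$e^{-(j_k+1)L}\ge Rs_k$. By \eqref{eq:neck} and lemma~\ref{lem:three} the
sequence $e^{-3jL}n_j(\bar H_k,z_k)$ is convex for $j_0\le j\le j_k$. It is
therefore increasing, and
\[
  n_j(\bar H_k,z_k)\le e^{-3(j_k-j)L}\,n_{j_k}(\bar H_k,z_k),
  \qquad j_0\le j\le j_k .
\]
Let $h_k$ be the multiple of $\bar H_k(z_k+s_kw)$ with unit $L^2$-norm on
$|w|\le Re^{2L}$. The last estimate shows that for each $\rho\ge Re^L$ and all
large $k$
\[
  \int_{\rho\le|w|\le e^L\rho}h_k^2|w|^{-2}|\mathrm dw|^2\le C\rho^{-3}.
\]
By elliptic estimates the $h_k$ converge smoothly on $\C$ to a function $h\ne0$
with the same decay. It solves $\Delta h+|\Ao|^2h=0$ on $\psi'$. Under $N'$ this
becomes $\Delta_{S^2}h+2h=0$ on a punctured sphere. But then
lemma~\ref{lem:jacobi} bounds the same integrals from below by $c\rho^{-2}$ along
a sequence $\rho\to\infty$. This contradiction proves case 1.

\subsection{Embedded spheres}
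In case 3 we show, as in \cite{Hu}, that $\psi$ extends smoothly to $\hat\C$. Let
$z_0\in S$. By lemma~\ref{lem:reg} and \eqref{eq:branch}, the normalized maps
$\psi(z_0+sz)$ converge along a sequence $s\to0$ to the planar map $z^\theta$.
Hence some $\varphi_k$, suitably normalized, is $C^1$-close to $z^\theta$ near the
unit circle. Over the unit circle of the plane its height is a
$2\pi\theta$-periodic function $h$, and $h(\cdot+2\pi)-h$ has a zero. As
$\Sigma_k$ is embedded, $\theta=1$.

Next we vary $\varphi_k$ by $\phi b$, where $b\in\R^3$ and $\phi$ is a cut-off
function equal to one near $z_0$, whose support contains no other point of $S$.
On the disc where $\phi=1$ this amounts to the variation $\partial_bg_k$ of the
metric, which contributes $o(1)$ by \eqref{eq:varH}. Elsewhere the convergence is
smooth. So the first variation of $\CW$ at $\psi$ in the direction $\phi b$
vanishes for all $b$. In other words, the residue of $\psi$ at $z_0$ is zero. An
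isolated singularity of a Willmore surface with finite $\int|A|^2$, density one
and zero residue is removable \cite{KS,BR1}.

By (B2), $\psi$ is now the inversion of a non-flat minimal surface with planar
ends. These ends are not all parallel, since otherwise one coordinate would be a
bounded harmonic function. Thus two sheets of $\psi$ cross transversally along a
curve. Away from $S$ this persists for $\varphi_k$, which contradicts
embeddedness. Theorem~\ref{thm:main} is proved. \qed

\section{Optimality of the threshold}\label{sec:examples}
In this section we prove theorem~\ref{thm:sharp} by perturbing Euclidean Willmore
surfaces with $T\ne\frac13I$. As in \cite{IMM} we use a Lyapunov--Schmidt
reduction. A symmetry allows us to avoid any non-degeneracy condition on the
second variation.

Let $\mathsf R$ be the rotation about the $x_3$-axis which multiplies $x_1+ix_2$
by $-i$. Let $\mathcal G$ be the group generated by dilations, rotations about
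this axis and translations along it. Given a diffeomorphism $\sigma$ of $\Sigma$
of order four, an immersion $f$ is \emph{symmetric} if
$f\circ\sigma=\mathsf R\circ f$. We put $\tau(f)=T(f)(e_3,e_3)\in(0,1)$.

A smooth symmetric immersion $f_*$ is \emph{admissible} if
$\tau_*=\tau(f_*)\ne\frac13$ and every symmetric $f$ close to $f_*$ in
$C^{4,\alpha}$ has the following properties.
\begin{itemize}
\item We have $\CW^E(f)\ge\CW^E(f_*)$.
\item If equality holds, then either $\tau(f)>\tau_*$, or
$f=\Theta\circ f_*\circ\beta$. Here $\Theta\in\mathcal G$, $\beta$ is a
diffeomorphism, and both tend to the identity as $f\to f_*$.
\end{itemize}
The Euler--Lagrange expression of a symmetric immersion is itself symmetric.
Hence an admissible immersion is a Willmore surface.

\subsection{Construction of the metric}
For $g=e^{2v(x_3)}g^E$ we have
$G=-\nabla^2v+\mathrm dv\otimes\mathrm dv+(\Delta v)g^E$, with Euclidean
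derivatives. From \eqref{eq:gauss} we get the exact formula
\begin{equation}\label{eq:exact}
  \CW=\CW^E+2\int_\Sigma\big((1-\nu_3^2)\,v''(x_3)+\nu_3^2\,v'(x_3)^2\big)\dmu^E ,
\end{equation}
where $\nu$ now denotes the Euclidean normal.

\begin{proposition}\label{prop:LS}
Let $f_*$ be admissible. Let $v$ be smooth near $t_0$ with
$v'(t_0)^2>v''(t_0)$, and assume that $(1-\tau_*)v''+\tau_*(v')^2$ has a strict
local minimum with value $0$ at $t_0$. Put
$v_\omega=v+\frac12\omega(t-t_0)^2$.

Then for small $\eps>0$ there are numbers $\omega_\eps$ and Willmore surfaces
$\Sigma_\eps$ for the metrics $e^{2v_{\omega_\eps}(x_3)}g^E$ with the following
properties as $\eps\to0$. We have $\omega_\eps\to0$, the $\Sigma_\eps$ shrink to
$t_0e_3$, they converge to $f_*$ in $C^{4,\alpha}$ after translation and
dilation, and $\CW(\Sigma_\eps)\to\CW^E(f_*)$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the space of $\phi\in C^{4,\alpha}(\Sigma)$ for which
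$f_\phi=f_*+\phi\nu_*$ is symmetric. Let $\mathcal J\subset\mathcal E$ consist of
the normal components of the generators of $\mathcal G$, and let $\mathcal E_0$
be its $L^2$-orthogonal complement in $\mathcal E$. The orbit of $f_*$ under
$\mathcal G$ has tangent space $\mathcal J$, so it is transversal to
$\mathcal E_0$. Admissibility thus implies for small $\phi\in\mathcal E_0$ that
\begin{equation}\label{eq:slice}
  \CW^E(f_\phi)\ge\CW^E(f_*),\quad\text{and equality with }\phi\ne0
  \text{ forces }\tau(f_\phi)>\tau_* .
\end{equation}

\emph{Choice of the size and of $\omega$.} Let
$q(t,\tau,\omega)=(1-\tau)v_\omega''(t)+\tau v_\omega'(t)^2$ and
$c_*=(1-\tau_*)|f_*|$, where $|f|$ is the Euclidean area. Define
\[
  \Gamma(\eps,t,\phi,\varrho,\omega)=
  \varrho^2\int_{f_\phi}q(t+\eps\varrho x_3,\nu_3^2,\omega)\dmu^E-c_*\omega .
\]
By \eqref{eq:exact}, the surface $te_3+\eps\varrho f_\phi$ has energy
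\begin{equation}\label{eq:energy}
  \CW^E(f_\phi)+2\eps^2(\Gamma+c_*\omega)
\end{equation}
in the metric given by $v_\omega$. For $\eps=0$ we have
$\Gamma=\varrho^2|f_\phi|\,q(t,\tau(f_\phi),\omega)-c_*\omega$. At
$(0,t_0,0,1,0)$ this gives
\[
  \partial_\varrho\Gamma=\partial_\omega\Gamma=\partial_\varrho^2\Gamma=0,\qquad
  \partial_\varrho\partial_\omega\Gamma=2c_*\ne0 .
\]
Hence for $(\eps,t,\phi)$ near $(0,t_0,0)$ the function $\Gamma$ has a unique
critical point $(\varrho,\omega)$ near $(1,0)$, and it depends smoothly on these
data. Call the critical value $\Pi(\eps,t,\phi)$.

For $\eps=0$ the equation $\partial_\varrho\Gamma=0$ says that
$q(t,\tau(f_\phi),\omega)=0$, and so $\Pi=-c_*\omega$. Since
$\partial_\omega q>0$, the sign of $\Pi(0,t,\phi)$ is that of
$q(t,\tau(f_\phi),0)$. As also $\partial_\tau q>0$, we obtain
\begin{equation}\label{eq:sign}
  \Pi(0,t_0,0)=0,\qquad \Pi(0,t,\phi)>0\ \text{ if }\tau(f_\phi)\ge\tau_*
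  \text{ and }(t,\tau(f_\phi))\ne(t_0,\tau_*).
\end{equation}

\emph{The reduction.} We look for critical points of
$I_\eps(t,\phi)=\CW^E(f_\phi)+2\eps^2\Pi(\eps,t,\phi)$ on
$\R\times\mathcal E_0$. Its $L^2$-gradient in $\phi$ is a smooth map into
$C^{0,\alpha}$. The linearization at $\eps=0$, $\phi=0$ is the second variation
operator of $\CW^E$, which is elliptic and self-adjoint and annihilates
$\mathcal J$. Write $\mathcal E_0=\mathcal K\oplus\mathcal E_1$ orthogonally,
where $\mathcal K$ is its finite dimensional kernel in $\mathcal E_0$.

For small $\xi\in\mathcal K$ the implicit function theorem gives
$\phi(\eps,t,\xi)\in\xi+\mathcal E_1$ at which $I_\eps$ is stationary in the
directions $\mathcal E_1$. It satisfies $\phi=\phi_0(\xi)+O(\eps^2)$ with
$\phi_0(0)=0$. The first variation of $\CW^E$ at $\phi_0(\xi)$ vanishes on
$\mathcal E_1$, and therefore
\[
  I_\eps(t,\phi(\eps,t,\xi))=\CW^E(f_{\phi_0(\xi)})
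  +2\eps^2\Pi(0,t,\phi_0(\xi))+O(\eps^3).
\]
We minimize this function over a small closed ball around $(t_0,0)$ in
$\R\times\mathcal K$. Let $(t,\xi)$ be a limit of minimizers as $\eps\to0$.
Comparison with $(t_0,0)$ and \eqref{eq:slice} show that
$\CW^E(f_{\phi_0(\xi)})=\CW^E(f_*)$ and $\Pi(0,t,\phi_0(\xi))\le0$. By
\eqref{eq:slice} and \eqref{eq:sign} it follows that $(t,\xi)=(t_0,0)$. For small
$\eps$ the minimizers are thus interior, and they give critical points of
$I_\eps$ which converge to $(t_0,0)$.

\emph{The equation.} Let $\Sigma_\eps$ and $\omega_\eps$ correspond to these
critical points. Since $\partial_\varrho\Gamma=\partial_\omega\Gamma=0$, the
energy \eqref{eq:energy} with $\omega=\omega_\eps$ fixed is stationary in $t$,
$\varrho$ and $\phi\in\mathcal E_0$. It is also invariant under rotations about
the axis.

We represent its first variation with respect to symmetric graphs over $f_*$ by a
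function with the symmetry of $\mathcal E$. This function is orthogonal to
$\mathcal E_0$, so it lies in $\mathcal J$. It is also orthogonal to the
variations generated by $\mathcal G$, which converge to the elements of
$\mathcal J$ as $\eps\to0$. Hence it vanishes for small $\eps$. So $\Sigma_\eps$
is a Willmore surface, and it is smooth by elliptic regularity.
\end{proof}

\begin{corollary}\label{cor:metric}
For every admissible $f_*$ there is a smooth metric near $0\in\R^3$ with
$\Sc(0)\ne0$ and $\nabla\Sc(0)\ne0$, and a sequence of Willmore surfaces which
shrink to $0$, converge to $f_*$ after rescaling, and have
$\CW\to\CW^E(f_*)$.
\end{corollary}
\begin{proof}
Let $b=(1-\tau_*)/\tau_*$ and $v_0(t)=b\log(1+t)$. Then
$(1-\tau_*)v_0''+\tau_*(v_0')^2=0$ and $(v_0')^2>v_0''$. The scalar curvature of
$e^{2v_0}g^E$ is
\[
  2b(2-b)(1+x_3)^{-2b-2},
\]
and $b\ne2$ because $\tau_*\ne\frac13$. Let $t_k=2^{-k}$, and let $\chi_k$ be
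cut-off functions with disjoint supports in $(0,1)$ and $\chi_k=1$ near $t_k$. We
put
\[
  v=v_0+\sum_k\chi_k(t)\big(c_k(t-t_k)^4+\tfrac12\omega_k(t-t_k)^2\big).
\]
For any $c_k>0$ the function $v_0+c_k(t-t_k)^4$ satisfies the assumptions of
proposition~\ref{prop:LS} at $t_k$. Choose first $c_k$ and then $\eps=\eps_k$
small, and let $\omega_k=\omega_{\eps_k}$. We can arrange that the $k$-th summand
has $C^k$-norm at most $2^{-k}$, and that $\Sigma_{\eps_k}$ lies in the region
where $\chi_k=1$. Then $v$ is smooth and has the same Taylor series at $0$ as
$v_0$. The surfaces $\Sigma_{\eps_k}$ have the required properties if $\eps_k$
decreases fast enough.
\end{proof}

It remains to find an admissible torus and an admissible sphere. From here on all
quantities are Euclidean.

\subsection{The Clifford torus}
Let $f_*$ be the torus of revolution about the $x_3$-axis with radii $\sqrt2$ and
$1$, and let $\sigma$ be induced by $\mathsf R$. Then $\CW(f_*)=4\pi^2$ and
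$\tau_*=\frac12$. By \cite{MN} every torus has $\CW\ge4\pi^2$, with equality only
for M\"obius images of $f_*$. These are Dupin cyclides. A symmetric one has a
focal ellipse invariant under $\mathsf R$, so it is a torus of revolution about
the axis. Its radii must again have ratio $\sqrt2$. Hence $f_*$ is admissible,
and corollary~\ref{cor:metric} gives the tori in theorem~\ref{thm:sharp}.

\subsection{The Morin surface}
We use Kusner's minimal surface with four planar ends \cite{Ku1}. It is given on
$\hat\C$ by $X_1+iX_2=F_1+\overline{F_2}$ and $X_3=\operatorname{Re}F_3$, where
\begin{equation}\label{eq:kusner}
  F_1=\frac wD,\qquad F_2=\frac{w^3}D,\qquad F_3=\frac i2\,\frac{w^4+1}D,\qquad
  D=w^4+\kappa w^2-1,
\end{equation}
and $\kappa=2\sqrt3$. For any real $\kappa$ one computes
\begin{equation}\label{eq:square}
  F_1'F_2'=w^2(3w^4+\kappa w^2+1)(w^4-\kappa w^2+3)D^{-4}.
\end{equation}
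For $\kappa=2\sqrt3$ the two quartic factors are squares, and the conformality
relation $4F_1'F_2'+(F_3')^2=0$ holds. The following properties can be read off
from \eqref{eq:kusner}.
\begin{itemize}
\item $X$ is symmetric with respect to $\sigma(w)=i/\bar w$. It is an immersion,
and its four embedded planar ends are permuted cyclically by $\sigma$.
\item At the ends $|F_2'/F_1'|$ tends to $|w|^2\ne1$. So the asymptotic planes
are transversal to the axis.
\item $X$ meets the axis only at $X(0)=X(\infty)=0$. Indeed, any other zero of
$F_1+\overline{F_2}$ would satisfy $|w|=1$ and $w^4\bar D=-D$, that is
$\kappa w^2=0$.
\item Near $w=0$ we have $X_1+iX_2=-w+O(|w|^3)$ and
$X_3=\sqrt3\operatorname{Im}w^2+O(|w|^4)$.
\end{itemize}
For $s>0$ the maps $f^s=(X-se_3)/|X-se_3|^2$ are therefore symmetric immersed
spheres. They have a quadruple point at the origin, and $\CW(f^s)=32\pi$ by (LY).

\begin{lemma}\label{lem:tau}
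The function $s\mapsto\tau(f^s)$ has a strict local minimum at some $s_*>0$, with
$\tau(f^{s_*})<\frac13$.
\end{lemma}
\begin{proof}
Up to a similarity, $f^s$ is the inversion of $f^1$ about a point whose distance
$\rho$ from $f^1$ tends to zero as $s\to0$ or $s\to\infty$. This inversion lies in
$B_{1/\rho}$, has area at least $c\rho^{-2}$, and satisfies
$\int|\Ao|\dmu\le C\log(1/\rho)$. By lemma~\ref{lem:T}, $\tau(f^s)\to\frac13$ at
both ends of $(0,\infty)$. Since $\tau(f^s)$ is real analytic in $s$, it suffices
to show that $\tau(f^s)<\frac13$ for small $s$.

Let $N$ be the normal of $X$, $y=X-se_3$ and $n=N_3-2\la N,y\ra y_3/|y|^2$. Then
\[
  J(s):=\int_{f^s}(3\nu_3^2-1)\dmu=\int_X(3n^2-1)|y|^{-4}\dmu .
\]
As $s\to0$, only the two sheets of $X$ through the origin give an unbounded
contribution. After a rotation each is a graph over $\zeta=|\zeta|e^{i\vartheta}$
of a function $h=\sqrt3|\zeta|^2\cos2\vartheta+O(|\zeta|^3)$. Let $\Xi(\zeta,s)$
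be the integrand with respect to $|\mathrm d\zeta|^2$, and let
$\varrho=|(\zeta,s)|$. Then $\varrho^4\Xi$ is a smooth function of $\varrho\geq0$
and of the direction of $(\zeta,s)$. Hence
\[
  \Xi=\Xi_{-4}+\Xi_{-3}+\Xi_{-2}+O(\varrho^{-1}),
\]
with $\Xi_l$ homogeneous of degree $l$.

The term $\Xi_{-4}$ is the integrand for a plane, whose inversion is a round
sphere. Its integral over $\R^2$ vanishes, so it contributes $O(1)$. The term
$\Xi_{-3}$ is linear in the quadratic part of $h$ and has mean zero on circles.
For $s=0$ we have, up to errors $O(|\zeta|^3)$,
\[
  n=1-6|\zeta|^2\sin^22\vartheta,\quad
  \frac{|\zeta|^4}{|y|^4}=1-6|\zeta|^2\cos^22\vartheta,\quad
  \sqrt{1+|\nabla h|^2}=1+6|\zeta|^2 .
\]
This gives $\Xi_{-2}(\zeta,0)=-24|\zeta|^{-2}\sin^22\vartheta$. Adding the two
sheets, we obtain $J(s)=-48\pi\log(1/s)+O(1)$, which is negative for small $s$.
\end{proof}

That the Morin surface is stable under symmetric variations was shown in
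\cite{HM}. We need the following non-linear version, including the case of
equality.

\begin{lemma}
The immersion $f_*=f^{s_*}$ is admissible.
\end{lemma}
\begin{proof}
Let $f$ be symmetric and close to $f_*$. The four sheets of $f_*$ through the
origin are transversal to the axis. So one sheet of $f$ meets the axis at a point
$a$ near the origin, and by symmetry all four do. By (LY) we have
$\CW(f)\ge32\pi$.

Assume that equality holds. Then $\tilde X=(f-a)/|f-a|^2$ is minimal, and away
from its ends it is close to $X-s_*e_3$. Choose a conformal coordinate $w$ for
$f$, close to the original one, in which $\sigma(w)=i/\bar w$ and one end lies on
the positive real axis. The ends are then the zeros of $D=w^4+\kappa w^2-1$ for
some real $\kappa$ near $2\sqrt3$. Since $f$ is a $C^2$ immersion, at an end $w_0$
we have $\tilde X=\operatorname{Re}(c/(w-w_0))+O(1)$ with $c\in\C^3$. Hence
$\tilde X$ is described as above by rational functions $\tilde F_1,\tilde F_2,
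\tilde F_3$ with at most simple poles at the zeros of $D$.

The symmetry $\sigma^2(w)=-w$ allows us to take $\tilde F_1,\tilde F_2$ odd, and
it gives $\tilde F_3'(0)=0$. By conformality $\tilde F_1'(0)\tilde F_2'(0)=0$,
while $\tilde F_1'(0)$ is close to $-1$. Thus $\tilde F_2=\alpha w^3/D$ for some
$\alpha\in\C$. The symmetry $\sigma$ now gives $\tilde F_1=\bar\alpha w/D$, and
after a rotation and a dilation we have $\alpha=1$.

By conformality the expression \eqref{eq:square} is the square of a rational
function. For $\kappa$ near $2\sqrt3$ its two quartic factors have no common zero.
So each of them is a square, which forces $\kappa=2\sqrt3$. This determines
$\tilde F_3'$ up to a sign, and the sign is fixed by closeness to $X$.

We have shown that $\tilde X$ is a rotated and dilated copy of $X-se_3$ with $s$
near $s_*$. Hence $f$ is a reparametrization of $\Theta\circ f^s$ with
$\Theta\in\mathcal G$ near the identity, and $\tau(f)=\tau(f^s)$. The claim
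follows from lemma~\ref{lem:tau}.
\end{proof}

Corollary~\ref{cor:metric} applied to this immersion gives the spheres in
theorem~\ref{thm:sharp}, and completes its proof.

\begin{thebibliography}{99}
\bibitem{BR1} Y. Bernard and T. Rivi\`ere. Singularity removability at branch
points for Willmore surfaces. \emph{Pacific J. Math.} 265 (2013), 257--311.
\bibitem{BR2} Y. Bernard and T. Rivi\`ere. Energy quantization for Willmore
surfaces and applications. \emph{Ann. of Math.} 180 (2014), 87--136.
\bibitem{Br1} R. Bryant. A duality theorem for Willmore surfaces.
\emph{J. Differential Geom.} 20 (1984), 23--53.
\bibitem{Br2} R. Bryant. Surfaces in conformal geometry. \emph{Proc. Sympos.
Pure Math.} 48 (1988), 227--240.
\bibitem{HM} J. Hirsch and E. M\"ader-Baumdicker. On the index of Willmore
spheres. arXiv:1905.04185.
\bibitem{Hu} C.-K. Huang. Asymptotic analysis of embedded Willmore spheres in
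3-dimensional manifolds. arXiv:1710.08732.
\bibitem{IMM} N. Ikoma, A. Malchiodi and A. Mondino. Embedded area-constrained
Willmore tori of small area in Riemannian three-manifolds I, II.
arXiv:1411.4396 and arXiv:1411.4412.
\bibitem{Ku1} R. Kusner. Conformal geometry and complete minimal surfaces.
\emph{Bull. Amer. Math. Soc.} 17 (1987), 291--295.
\bibitem{Ku2} R. Kusner. Comparison surfaces for the Willmore problem.
\emph{Pacific J. Math.} 138 (1989), 317--345.
\bibitem{KL} E. Kuwert and Y. Li. $W^{2,2}$-conformal immersions of a closed
Riemann surface into $\R^n$. \emph{Comm. Anal. Geom.} 20 (2012), 313--340.
\bibitem{KS} E. Kuwert and R. Sch\"atzle. Removability of point singularities of
Willmore surfaces. \emph{Ann. of Math.} 160 (2004), 315--357.
\bibitem{LM1} T. Lamm and J. Metzger. Small surfaces of Willmore type in
Riemannian manifolds. \emph{Int. Math. Res. Not.} (2010), 3786--3813.
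\bibitem{LM2} T. Lamm and J. Metzger. Minimizers of the Willmore functional with
a small area constraint. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30
(2013), 497--518.
\bibitem{LN} T. Lamm and H. T. Nguyen. Branched Willmore spheres. \emph{J. Reine
Angew. Math.} 701 (2015), 169--194.
\bibitem{LaMo} P. Laurain and A. Mondino. Concentration of small Willmore spheres
in Riemannian 3-manifolds. \emph{Anal. PDE} 7 (2014), 1901--1921.
\bibitem{LY} P. Li and S.-T. Yau. A new conformal invariant and its applications
to the Willmore conjecture and the first eigenvalue of compact surfaces.
\emph{Invent. Math.} 69 (1982), 269--291.
\bibitem{LYZ} Y. Li, H. Yin and J. Zhou. 3-circle theorem for Willmore surfaces
II -- degeneration of the complex structure. arXiv:2411.06453.
\bibitem{Ma1} N. Marque. Minimal bubbling for Willmore surfaces.
arXiv:1906.00248.
\bibitem{Ma2} N. Marque. Conformal Gauss map geometry and application to Willmore
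surfaces in model spaces. arXiv:1903.07475.
\bibitem{MN} F. C. Marques and A. Neves. Min-max theory and the Willmore
conjecture. \emph{Ann. of Math.} 179 (2014), 683--782.
\bibitem{MM} A. Michelat and A. Mondino. Quantization of the Willmore energy in
Riemannian manifolds. arXiv:2112.13831.
\bibitem{MS} S. M\"uller and V. \v Sver\'ak. On surfaces of finite total
curvature. \emph{J. Differential Geom.} 42 (1995), 229--258.
\bibitem{Si} L. Simon. Existence of surfaces minimizing the Willmore functional.
\emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\bibitem{Ye} R. Ye. Foliation by constant mean curvature spheres. \emph{Pacific
J. Math.} 147 (1991), 381--396.
\end{thebibliography}
\end{document}
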